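\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Cyclotomic expansions via finite quotients]{Cyclotomic expansions for $\fgl_N$ knot invariants\\[2mm] via finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short proof of the theorem of Beliakova and Gorsky that the universal $\fgl_N$ knot invariant has an expansion in interpolation polynomials with coefficients in $\Z[q^{\pm1}]$. We compute traces of a braid on Verma modules and reduce them modulo an ideal of finite index, where their sum becomes finite and Weyl symmetric. No formula for the quasi-$R$-matrix and no cyclotomic completion is needed. We also show that integrality holds exactly for framing zero, so the hypothesis ``evenly framed'' in the original statement must be replaced by ``$0$-framed''.
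\end{abstract}

\maketitle

\section{Introduction}

Habiro \cite{H} discovered that the colored Jones polynomials of a $0$-framed knot $K$ are all encoded by one series with integral coefficients. If $C$ is the Casimir element, the universal $\fsl_2$ invariant has the \emph{cyclotomic expansion}
\begin{equation}\label{eq:habiro}
J_K(\fsl_2;q)=\sum_{m\ge0}a_m(K)\prod_{i=1}^m\bigl(C^2-q^i-q^{-i}-2\bigr),\qquad a_m(K)\in\Z[q^{\pm1}].
\end{equation}

Beliakova and Gorsky \cite{BG} found an analogue for $\fgl_N$. To each partition $\lambda$ with at most $N$ parts they attach a central element $\sigma_\lambda$, whose eigenvalues on the irreducible modules $V(\mu)$ are values of an interpolation polynomial. These eigenvalues form a triangular matrix, and its inverse has entries $d_{\lambda,\mu}(q^{-1})$; see Section \ref{sec:inter} for the definitions. Put
\begin{equation}\label{eq:a}
a_\lambda(K)=\sum_{\mu\subset\lambda}d_{\lambda,\mu}(q^{-1})\,J_K(V(\mu),q),
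\end{equation}
where $J_K(V(\mu),q)$ is the Reshetikhin--Turaev invariant, equal to $1$ for the $0$-framed unknot. The $d_{\lambda,\mu}$ have cyclotomic denominators, and the problem is to show that these cancel.

\begin{theorem}\label{thm:main}
Let $K$ be a framed knot and $N\geq 1$.
\begin{itemize}
\item[(a)] The universal invariant of $K$ has the expansion
$$J_K(\fgl_N;q)=\sum_\lambda a_\lambda(K)\,\sigma_\lambda .$$
The series converges in the $h$-adic quantum group and terminates on every $V(\mu)$.
\item[(b)] If $K$ is $0$-framed, then $a_\lambda(K)\in\Z[q^{\pm1}]$ for all $\lambda$.
\item[(c)] If the framing of $K$ is not zero, then some $a_\lambda(K)$ has a pole at $q=1$.
\end{itemize}
\end{theorem}

Parts (a) and (b) are the main theorem of Beliakova and Gorsky \cite[Theorem 1.3]{BG} for $0$-framed knots. They state it for all evenly framed knots, but in that generality the integrality assertion is false; Example \ref{ex:framing} gives a counterexample. By (c), Theorem \ref{thm:main} covers every case in which their statement is true.

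We deduce (b) in a few lines from the following congruence. Write $v^2=q$, $A=\Z[v^{\pm1}]$ and $\delta=(N-1,\dots,1,0)$.

\begin{theorem}\label{thm:finite}
Let $K$ be a $0$-framed knot, and let $I\subset A$ be an ideal of finite index such that $N!$ is invertible modulo $I$. Then there is a symmetric polynomial $P\in A[x_1,\dots,x_N]$ such that
$$J_K(V(\mu),q)\equiv P(q^{\mu+\delta})\pmod I\qquad\text{for all partitions }\mu .$$
\end{theorem}

The idea is to write the invariant as an infinite sum of Laurent polynomials in $q^\mu$, which are traces of a braid on weight spaces of Verma modules. For dominant $\mu$ the sum terminates. Modulo $I$ the element $q$ has finite order, so every weight can be replaced by one of finitely many dominant weights, and the sum terminates uniformly. The same replacement lets us cut the knot at the singular vector of a Verma module instead of at the highest vector, which gives the symmetry.

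The proof in \cite{BG} first establishes an evenness theorem, by adding sign representations to the ribbon category. It then uses the integral expansion of the quasi-$R$-matrix to place $J_K$ in a cyclotomic completion of the quantum group, describes the center of this completion, and returns to Laurent polynomials through properties of the Habiro ring. Our proof has none of these steps. It takes only definitions from \cite{BG}, and its other inputs are the standard facts listed in Section \ref{sec:not}. We do not know of another proof for general $N$; the recent papers of Fang and Zhou \cite{FZ1,FZ2} use the theorem of \cite{BG} as an input.

Several of our ingredients are known. For $\fsl_2$, integral braid representations on Verma modules were studied by Jackson and Kerler \cite{JK}. Knot invariants of Verma modules and their Weyl symmetry, in completed rings, appear in the work of Huynh and L\^e \cite{HL} and of Martel and Willetts \cite{MW}. Garoufalidis and Wheeler \cite{GW} derive a one-sided $\fsl_2$ expansion from a braid state sum without using \eqref{eq:habiro}. Lemma \ref{lem:laurent} recovers the braiding from the negative half of the quantum group and a rescaling, in the spirit of Garoufalidis and Kashaev \cite{GK}. The cycle argument of Lemma \ref{lem:additive} is used in \cite{FZ2}, for the cut at the highest vector, to pass from a Verma module to $V(\mu)$. What we believe to be new is the use of finite quotients, together with a second cut, to obtain finiteness and symmetry at once.

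After fixing conventions, we study braid traces in Section \ref{sec:traces} and prove Theorem \ref{thm:finite} in Section \ref{sec:finite}. Section \ref{sec:inter} contains the facts we need about interpolation, and Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

\section{Notations and conventions}\label{sec:not}

\subsection{Weights and partitions}
Weights are elements of $\Z^N$, with the standard scalar product. Let $\alpha_1,\dots,\alpha_{N-1}$ be the simple roots, $Y$ the root lattice, and $\rho$ half the sum of the positive roots, so that $2\rho\in Y$. Partitions have at most $N$ parts, and $\bar\lambda=\lambda+\delta$. We write $q^\mu=(q^{\mu_1},\dots,q^{\mu_N})$ and $A[x^{\pm1}]=A[x_1^{\pm1},\dots,x_N^{\pm1}]$. The monomial $x^\beta$ takes the value $q^{(\mu,\beta)}$ at $x=q^\mu$.

\subsection{Quantum $\fgl_N$}
Let $\U=U_q\fgl_N$ over $\C(v)$, with generators $E_i$, $F_i$ and $K_\beta$ for $\beta\in\Z^N$. The element $K_\beta$ acts on a vector of weight $\nu$ by $v^{(\beta,\nu)}$, and
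$$\Delta(E_i)=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad \Delta(F_i)=1\otimes F_i+F_i\otimes K_{-\alpha_i}.$$
The facts in this subsection can be found in \cite{Ja,Lu,CP}.

The subalgebra $\U^-$ generated by the $F_i$ is graded by $|F_i|=\alpha_i$. Let $\U^-_A$ be the $A$-subalgebra generated by their divided powers. It has a homogeneous $A$-basis $\CB\ni 1$, which is also a basis of $\U^-$. For $u\in\CB$ we have
\begin{equation}\label{eq:coproduct}
\Delta(u)=\sum u'\otimes u''K_{-|u'|},
\end{equation}
with homogeneous $u',u''\in\U^-_A$ and $|u'|+|u''|=|u|$. The part of this sum with $|u'|=0$ is $1\otimes u$, and the part with $|u''|=0$ is $u\otimes K_{-|u|}$.

For $\mu\in\Z^N$, the Verma module $M(\mu)$ is a free $\U^-$-module on its highest vector $m_\mu$. If $k=\mu_i-\mu_{i+1}+1\ge0$, then $F_i^km_\mu$ generates a submodule isomorphic to $M(\mu-k\alpha_i)$. If $\mu$ is a partition, the quotient of $M(\mu)$ by the sum of these $N-1$ submodules is the finite-dimensional irreducible module $V(\mu)$.

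Let $\U_h$ be the $h$-adic quantum group, with $q=e^h$ and $v=e^{h/2}$. The Harish-Chandra isomorphism identifies its center with $\C[y_1,\dots,y_N]^{S_N}[[h]]$. A central element acts on $V(\mu)$ by the value of its image at $y=\bar\mu$.

\subsection{Ribbon structure and knot invariants}
The universal $R$-matrix defines natural isomorphisms of modules $c\colon M\otimes M'\to M'\otimes M$ for subquotients $M,M'$ of Verma modules. It is the product of a Cartan factor and a series $1+\cdots$, whose remaining terms raise the weight in the second tensor factor. Hence
\begin{equation}\label{eq:highest}
c(w\otimes m_\mu)=v^{(\nu,\mu)}\,m_\mu\otimes w\qquad\text{for $w$ of weight $\nu$}.
\end{equation}
This is the only formula for $c$ that we need.

The universal invariant $J_K(\fgl_N;q)$ is a central element of $\U_h$, congruent to $1$ modulo $h$, which acts on $V(\mu)$ by the scalar $J_K(V(\mu),q)$. If $K$ is the closure of a braid $b$ on $s$ strands, with the blackboard framing, then this scalar is given by a partial trace on $V(\mu)^{\otimes s}$ \cite{RT}:
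\begin{equation}\label{eq:RT}
J_K(V(\mu),q)\,\Id_{V(\mu)}=\Tr_{2,\dots,s}\Bigl(\bigl(1\otimes K_{-2\rho}^{\otimes(s-1)}\bigr)\,b\Bigr).
\end{equation}
Increasing the framing by one multiplies it by $v^{(\mu,\mu+2\rho)}$.

Finally, L\^e \cite{Le} proved that $J_K(V(\mu),q)\in\Z[q^{\pm1}]$ if $K$ is $0$-framed. (For such knots the $\fgl_N$ and $\fsl_N$ invariants agree, since the two braidings on $V(\mu)^{\otimes2}$ differ by a scalar.) We use this only once, to replace $\Z[v^{\pm1}]$ by $\Z[q^{\pm1}]$ at the end of the proof.

\section{Braid traces on Verma modules}\label{sec:traces}

In this section and the next, $K$ is $0$-framed and $J(\mu)=J_K(V(\mu),q)$. Using Markov stabilizations, we present $K$ as the closure of a braid $b$ of writhe zero on $s$ strands. The permutation $\pi$ of $b$ is an $s$-cycle. It is even because $b$ has an even number of crossings, so $s$ is odd.

\subsection{Dependence on the highest weight}
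For homogeneous $u_1,\dots,u_s\in\U^-$ put
$$[u_1|\cdots|u_s]=v^{-\sum_j(s-j)(\mu,|u_j|)}\;u_1m_\mu\otimes\cdots\otimes u_sm_\mu .$$
The vectors with all $u_j\in\CB$ form a basis of $M(\mu)^{\otimes s}$.

\begin{lemma}\label{lem:laurent}
Each matrix entry of $b$ in this basis is the value at $x=q^\mu$ of an element of $A[x^{\pm1}]$ that does not depend on $\mu\in\Z^N$.
\end{lemma}

\begin{proof}
Since the writhe is zero, we may replace $c$ by $\bar c=v^{-(\mu,\mu)}c$. It suffices to prove the claim for $\bar c^{\,\pm1}$ acting in positions $j,j+1$. The normalizing factor of $[u_1|\cdots|u_s]$ is $v^{-(\mu,|u_j|)}$ times a factor that depends only on $|u_j|+|u_{j+1}|$ and on the other entries. The braiding preserves these data, so it is enough to consider two strands, where $[w_1|w_2]=v^{-(\mu,|w_1|)}\,w_1m_\mu\otimes w_2m_\mu$.

By \eqref{eq:coproduct}, for $u\in\CB$ we have
$$u\cdot[w_1|w_2]=\sum v^{(|u'|,|w_2|)}\,[u'w_1|u''w_2],$$
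and the coefficients do not involve $\mu$. In particular, for $u,w\in\CB$,
$$u\cdot[w|1]=[w|u]+\cdots,\qquad u\cdot[1|w]=v^{(|u|,|w|)}[u|w]+\cdots .$$
The omitted terms have first entry of degree greater than $|w|$ in the first formula, and second entry of degree greater than $|w|$ in the second. So, in each total degree, these two families of vectors are the columns of finite matrices $\Phi$ and $\Psi$ over $A$ that do not depend on $\mu$. After reordering, both matrices are triangular with powers of $v$ on the diagonal. They are therefore invertible over $A$.

Equation \eqref{eq:highest} reads $\bar c\,[w|1]=q^{-(\mu,|w|)}[1|w]$. Since $\bar c$ commutes with $u$,
$$\bar c\,\bigl(u\cdot[w|1]\bigr)=q^{-(\mu,|w|)}\;u\cdot[1|w].$$
Thus $\bar c=\Psi X\Phi^{-1}$ and $\bar c^{\,-1}=\Phi X^{-1}\Psi^{-1}$, where $X$ is the diagonal matrix of the monomials $x^{-|w|}$ evaluated at $x=q^\mu$.
\end{proof}

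Let $M$ be a subquotient of a Verma module, and let $\nu_1,\dots,\nu_s$ be weights. We denote by $t_M(\nu_1,\dots,\nu_s)$ the trace of the diagonal block of $b$ on $M_{\nu_1}\otimes\cdots\otimes M_{\nu_s}$, multiplied by $v^{-(2\rho,\,\nu_2+\dots+\nu_s)}$. For each $\gamma=(\gamma_1,\dots,\gamma_s)\in Y^s$ there is a Laurent polynomial $T_\gamma\in A[x^{\pm1}]$ such that
\begin{equation}\label{eq:T}
t_{M(\mu)}(\mu-\gamma_1,\dots,\mu-\gamma_s)=T_\gamma(q^\mu)\qquad\text{for all }\mu\in\Z^N .
\end{equation}
Indeed, Lemma \ref{lem:laurent} applies to the trace. The extra factor is a power of $v$ independent of $\mu$ times the value of $x^{-(s-1)\rho}$, and $(s-1)\rho\in Y$ because $s$ is odd.

\subsection{Additivity}

\begin{lemma}\label{lem:additive}
If $M'\subset M$ is a submodule, then $t_M=t_{M'}+t_{M/M'}$.
\end{lemma}

\begin{proof}
Extend a weight basis of $M'$ to a weight basis of $M$. For a tensor product $w$ of $s$ basis vectors, let $S(w)$ be the set of positions occupied by vectors of $M'$. By naturality of $c$, the vector $bw$ is a combination of basis tensors $w'$ with $S(w')\supset\pi(S(w))$. So the coefficient of $w$ in $bw$ vanishes unless $S(w)$ is $\pi$-invariant. As $\pi$ is an $s$-cycle, $S(w)$ must then be $\{1,\dots,s\}$ or $\emptyset$. These two cases contribute $t_{M'}$ and $t_{M/M'}$ respectively.
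\end{proof}

\begin{proposition}\label{prop:cut}
\begin{itemize}
\item[(a)] Let $\mu$ be a partition, and let $\beta=0$ or $\beta=k\alpha_i$ with $0\le k\le\mu_i-\mu_{i+1}$. Then
$$J(\mu)=\sum_{\gamma\,:\,\gamma_1=\beta}T_\gamma(q^\mu),$$
and only finitely many terms are nonzero. In particular, $J(\mu)\in A$.
\item[(b)] Let $\mu\in\Z^N$ satisfy $k=\mu_i-\mu_{i+1}+1\ge0$, and put $\beta=k\alpha_i$. If $\gamma_1=\beta$, then
$$T_\gamma(q^\mu)=T_{(0,\,\gamma_2-\beta,\,\dots,\,\gamma_s-\beta)}(q^{\mu-\beta}).$$
\end{itemize}
\end{proposition}

\begin{proof}
In both cases the weight space $M(\mu)_{\mu-\beta}$ is one-dimensional.

(a) The weight $\mu-\beta$ does not occur in the kernel of $M(\mu)\to V(\mu)$. By Lemma \ref{lem:additive}, $T_\gamma(q^\mu)=t_{V(\mu)}(\mu-\gamma_1,\dots,\mu-\gamma_s)$ whenever $\gamma_1=\beta$. Only finitely many of these traces are nonzero, because $V(\mu)$ is finite-dimensional. Their sum is the diagonal entry of the scalar operator \eqref{eq:RT} on the line $V(\mu)_{\mu-\beta}$.

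(b) The weight $\mu-\beta$ does not occur in $M(\mu)/M(\mu-\beta)$. By Lemma \ref{lem:additive}, the functions $t_{M(\mu)}$ and $t_{M(\mu-\beta)}$ agree whenever $\nu_1=\mu-\beta$. Now apply \eqref{eq:T} to both.
\end{proof}

\section{Reduction modulo an ideal of finite index}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
All equalities of values in this proof take place in the finite ring $A/I$. Choose $L\ge1$ such that $q^L=1$ in this ring. Then $T_\gamma(q^\mu)$ depends only on the class of $\mu$ in $(\Z/L)^N$.

\smallskip
\emph{Step 1: finiteness.} Fix $\beta=0$ or $\beta=k\alpha_i$ with $k>0$. In each of the $L^N$ classes choose a partition $\mu'$ whose gaps $\mu'_j-\mu'_{j+1}$ are large enough for Proposition \ref{prop:cut}(a) to apply with this $\beta$. It follows that all but finitely many of the functions $\mu\mapsto T_\gamma(q^\mu)$ with $\gamma_1=\beta$ vanish identically on $\Z^N$. Moreover,
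\begin{equation}\label{eq:twocuts}
\sum_{\gamma_1=\beta}T_\gamma(q^\mu)=\sum_{\gamma_1=0}T_\gamma(q^\mu)\qquad\text{for all }\mu\in\Z^N,
\end{equation}
because both sides equal $J(\mu')$ for the representative $\mu'$ of the class of $\mu$.

The right hand side of \eqref{eq:twocuts} is a finite sum, so it equals $Q(q^{\mu+\delta})$ for a single Laurent polynomial $Q\in A[x^{\pm1}]$. Multiplying by a power of $(x_1\cdots x_N)^L$ does not change these values, so we may take $Q$ to be a polynomial. By Proposition \ref{prop:cut}(a), $Q(q^{\mu+\delta})=J(\mu)$ for every partition $\mu$.

\smallskip
\emph{Step 2: symmetry.} Let $n=\mu+\delta\in\Z^N$, and suppose that $k=n_i-n_{i+1}=\mu_i-\mu_{i+1}+1$ is nonnegative. Put $\beta=k\alpha_i$. By \eqref{eq:twocuts} and Proposition \ref{prop:cut}(b),
$$Q(q^n)=\sum_{\gamma_1=\beta}T_\gamma(q^\mu)=\sum_{\gamma_1=0}T_\gamma(q^{\mu-\beta})=Q(q^{n-\beta}).$$
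The vector $n-\beta$ is obtained from $n$ by exchanging $n_i$ and $n_{i+1}$. If $n_i<n_{i+1}$, we apply the same argument to the exchanged vector. Hence $n\mapsto Q(q^n)$ is a symmetric function on $\Z^N$. Choose $\epsilon\in A$ inverse to $N!$ modulo $I$. Then
$$P=\epsilon\sum_{\tau\in S_N}Q(x_{\tau(1)},\dots,x_{\tau(N)})$$
is symmetric and takes the same value as $Q$ at every point $q^n$.
\end{proof}

\section{Interpolation polynomials and the center}\label{sec:inter}

Put $f_k(x)=\prod_{j=0}^{k-1}(1-q^{-j}x)$ and
$$G_\lambda(x_1,\dots,x_N)=\frac{\det\bigl[f_{\bar\lambda_i}(x_j)\bigr]_{i,j=1}^N}{\prod_{i<j}(x_i-x_j)} .$$
This factorial Schur polynomial \cite{Mac} is denoted by $F_\lambda(x;q^{-1})$ in \cite{BG}. The two lemmas below are standard, and we include their proofs for completeness.

\begin{lemma}\label{lem:G}
\begin{itemize}
\item[(a)] The $G_\lambda$ form an $A$-basis of $A[x_1,\dots,x_N]^{S_N}$.
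\item[(b)] We have $G_\lambda(q^{\bar\mu})=0$ unless $\lambda\subset\mu$, and
$$G_\lambda(q^{\bar\lambda})=\frac{\prod_i(1-q)(1-q^2)\cdots(1-q^{\bar\lambda_i})}{\prod_{i<j}(q^{\bar\lambda_i}-q^{\bar\lambda_j})}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The polynomial $f_k$ has degree $k$ and invertible leading coefficient, so the $f_k$ form a basis of $A[x]$. The determinants therefore form a basis of the alternating polynomials. Division by $\prod_{i<j}(x_i-x_j)$ identifies these with the symmetric ones.

(b) Note that $f_k(q^n)=0$ for $0\le n<k$. If $\lambda_r>\mu_r$, then $f_{\bar\lambda_i}(q^{\bar\mu_j})=0$ for all $i\le r\le j$. This is a zero block of size $r\times(N-r+1)$, so the determinant vanishes. For $\mu=\lambda$ the matrix is triangular, and $f_k(q^k)=(1-q)\cdots(1-q^k)$.
\end{proof}

The coefficients $d_{\lambda,\mu}$ are defined by inverting this triangular matrix. That is, for any function $\phi$ on partitions with values in a field containing $A$,
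\begin{equation}\label{eq:inversion}
\phi(\mu)=\sum_{\lambda\subset\mu}e_\lambda\,G_\lambda(q^{\bar\mu})\ \text{ for all }\mu
\quad\Longleftrightarrow\quad
e_\lambda=\sum_{\mu\subset\lambda}d_{\lambda,\mu}(q^{-1})\,\phi(\mu)\ \text{ for all }\lambda .
\end{equation}
These are the coefficients of \cite[Theorem 1.3]{BG}. Okounkov \cite{Ok} found a closed formula for them, quoted in \cite[Section 10.3]{BG}. We need only that their denominators are products of factors $1-q^j$ with $j\geq1$, which is clear from Lemma \ref{lem:G}(b).

As in \cite[Theorem 8.2]{BG}, let $\sigma_\lambda$ be the central element that acts on each $V(\mu)$ by $G_\lambda(q^{\bar\mu})$. Its Harish-Chandra image is $G_\lambda(q^{y_1},\dots,q^{y_N})$.

\begin{lemma}\label{lem:basis}
The elements $h^{-|\lambda|}\sigma_\lambda$ form a topological $\C[[h]]$-basis of the center of $\U_h$.
\end{lemma}

\begin{proof}
We have $f_k(q^y)=(-h)^k\bigl(y(y-1)\cdots(y-k+1)+O(h)\bigr)$ and $q^{y_i}-q^{y_j}=h(y_i-y_j)(1+O(h))$. Since $\sum_i\bar\lambda_i=|\lambda|+\binom N2$, the series $h^{-|\lambda|}G_\lambda(q^y)$ lies in $\C[y]^{S_N}[[h]]$, with constant term
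$$\pm\frac{\det\bigl[y_j(y_j-1)\cdots(y_j-\bar\lambda_i+1)\bigr]}{\prod_{i<j}(y_i-y_j)} .$$
These polynomials form a basis of $\C[y]^{S_N}$, by the argument of Lemma \ref{lem:G}(a).
\end{proof}

\section{Cyclotomic expansion}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By Lemma \ref{lem:basis}, $J_K(\fgl_N;q)$ is a convergent sum $\sum_\lambda e_\lambda\sigma_\lambda$ with $e_\lambda\in h^{-|\lambda|}\C[[h]]$. On $V(\mu)$ only the terms with $\lambda\subset\mu$ act nontrivially, so \eqref{eq:inversion} gives $e_\lambda=a_\lambda(K)$.

\smallskip
(b) Fix $\lambda$. Choose a product $D$ of factors $1-q^j$ such that $D\,d_{\lambda,\mu}(q^{-1})\in A$ for all $\mu\subset\lambda$. The leading and constant coefficients of $D$ are $\pm1$, so $A/(D)$ is a free abelian group of finite rank. Hence Theorem \ref{thm:finite} applies to $I=(D,p)$ for every prime $p>N$. By Lemma \ref{lem:G}(a), the resulting polynomial can be written as $P=\sum_\nu e_\nu G_\nu$ with $e_\nu\in A$. Using \eqref{eq:inversion}, we obtain
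$$D\,a_\lambda(K)=\sum_{\mu\subset\lambda}D\,d_{\lambda,\mu}(q^{-1})\,J(\mu)
\equiv\sum_{\mu\subset\lambda}D\,d_{\lambda,\mu}(q^{-1})\,P(q^{\bar\mu})=D\,e_\lambda\equiv0\pmod I .$$
So the class of $D\,a_\lambda(K)$ in the free abelian group $A/(D)$ is divisible by infinitely many primes, and is therefore zero. This proves that $a_\lambda(K)\in A$. By \eqref{eq:a} and L\^e's theorem, $a_\lambda(K)$ also lies in $\Q(q)$, and $A\cap\Q(q)=\Z[q^{\pm1}]$.

\smallskip
(c) Let $K$ have framing $\varphi$, and suppose that all $a_\lambda(K)$ lie in $\C[[h]]$. By Lemma \ref{lem:basis}, only $\lambda=\emptyset$ and $\lambda=(1)$ contribute to the expansion modulo $h^2$. The polynomials $G_\emptyset$ and $G_{(1)}$ have degree at most one, so the coefficient of $h$ in $J_K(V(\mu),q)$ is an affine function of $\mu$. By (b), the same holds for the same knot with framing zero. The two coefficients differ by $\frac\varphi2(\mu,\mu+2\rho)$, which is affine only if $\varphi=0$.
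\end{proof}

\begin{example}\label{ex:framing}
Let $N=2$, and let $K$ be the unknot with framing $2$. For $\mu=(0),(1),(2)$ the invariant equals $1$, $q^2$, $q^6$. At the point $q^{\bar\mu}$ with $\mu=(m)$, the polynomial $G_{(k)}$ takes the value $-f_k(q^m)$. Solving \eqref{eq:inversion} gives
$$a_{\emptyset}(K)=-1,\qquad a_{(1)}(K)=1+q,\qquad a_{(2)}(K)=\frac{q^4+q^2-q}{1-q}\notin\Z[q^{\pm1}].$$
\end{example}

\begin{remark}
The argument also proves Habiro's expansion \eqref{eq:habiro}. Every monomial of $T_\gamma$ has its exponent in $Y$. So for $N=2$, if we omit the multiplication by a power of $x_1x_2$ in Step 1, then $P$ is a polynomial over $A$ in $x_1/x_2+x_2/x_1+2$. At $x=q^{\bar\mu}$ this expression is the eigenvalue of $C^2$ on $V(\mu)$. The products in \eqref{eq:habiro} form a basis of $A[C^2]$. Their matrix of eigenvalues is triangular, and its diagonal entries are products of units and factors $1-q^j$. The proof of Theorem \ref{thm:main}(b) now applies with these products in place of the $G_\lambda$.
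\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} A. Beliakova, E. Gorsky, \emph{Cyclotomic expansions for $\fgl_N$ link invariants via interpolation Macdonald polynomials}, Selecta Math. (N.S.) 30 (2024); arXiv:2101.08243.

\bibitem{CP} V. Chari, A. Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem{FZ1} H. Fang, T. Zhou, \emph{Cyclotomic Newton expansions and a rank-uniform integer-valued Newton completion}, arXiv:2608.29585.

\bibitem{FZ2} H. Fang, T. Zhou, \emph{Nonsymmetric Newton interpolation and relative Habiro lifts of type-$A$ knot invariants}, arXiv:2611.35491.

\bibitem{GK} S. Garoufalidis, R. Kashaev, \emph{Multivariable knot polynomials from braided Hopf algebras with automorphisms}, arXiv:2311.11528.

\bibitem{GW} S. Garoufalidis, C. Wheeler, \emph{A lift of the colored Jones polynomial of a knot}, arXiv:2603.01619.

\bibitem{H} K. Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. 171 (2008), 1--81.

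\bibitem{HL} V. Huynh, T. T. Q. L\^e, \emph{On the colored Jones polynomial and the Kashaev invariant}, arXiv:math/0503296.

\bibitem{JK} C. Jackson, T. Kerler, \emph{The Lawrence--Krammer--Bigelow representations of the braid groups via $U_q(\fsl_2)$}, Adv. Math. 228 (2011), 1689--1717.

\bibitem{Ja} J. C. Jantzen, \emph{Lectures on quantum groups}, Graduate Studies in Mathematics 6, AMS, 1996.

\bibitem{Le} T. T. Q. L\^e, \emph{Integrality and symmetry of quantum link invariants}, Duke Math. J. 102 (2000), 273--306.

\bibitem{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Progress in Mathematics 110, Birkh\"auser, 1993.

\bibitem{Mac} I. G. Macdonald, \emph{Schur functions: theme and variations}, S\'em. Lothar. Combin. 28 (1992), 5--39.

\bibitem{MW} J. Martel, S. Willetts, \emph{Unified invariant of knots from homological braid action on Verma modules}, arXiv:2112.15204.

\bibitem{Ok} A. Okounkov, \emph{Binomial formula for Macdonald polynomials and applications}, Math. Res. Lett. 4 (1997), 533--553.

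\bibitem{RT} N. Reshetikhin, V. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. 127 (1990), 1--26.

\end{thebibliography}

\end{document}
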